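\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kR}{\mathcal{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title[The Muskat problem with surface tension at large slopes]{Global existence criteria at large slopes for the Muskat problem with surface tension and equal viscosities}
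\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove nonperturbative global existence criteria for the two-dimensional Muskat problem with surface tension and equal viscosities.
A solution in $W^s_p(\mathbb{R})$, with $p\in(1,2]$ and $s\in(1+1/p,2)$, can be continued as long as its slope is bounded by a constant less than $(16+12\sqrt2)^{1/2}=5.74\ldots$
Any bound on the slope suffices if the inclination angle oscillates locally by at most $160^\circ$, out of the $180^\circ$ available to a graph.
A one-sided bound on the second derivative suffices as well.
For every solution with bounded slope, the singular set at the maximal time has Hausdorff dimension less than one.
\end{abstract}
\maketitle

\section{Introduction}\label{Sec:0}

This paper is concerned with the maximal existence time of the solutions to
\begin{equation}\label{P}
\p_tf(t,x)=\frac{k}{2\pi\mu}\PV\int_\R\frac{y+f'(t,x)\delta_{[x,y]}f(t)}{y^2+(\delta_{[x,y]}f(t))^2}\,(\sigma\kappa(f)-\Delta_\rho f)'(t,x-y)\,dy,\qquad f(0)=f_0,
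\end{equation}
where $t>0$, $x\in\R$, and
\[
f':=\p_xf,\qquad \delta_{[x,y]}f:=f(x)-f(x-y),\qquad \kappa(f):=\frac{f''}{(1+f'^2)^{3/2}}.
\]
This is the Muskat problem for two fluids of the same viscosity $\mu>0$ which fill a planar porous medium of permeability $k>0$ and are separated by the graph of $f(t)$, see \cite{Ma19}.
The constant $\sigma>0$ is the surface tension, and $\Delta_\rho\in\R$ is the density jump multiplied by the gravitational acceleration.
We make no assumption on the sign of $\Delta_\rho$.

Our starting point is the following theorem of A.-V.~Matioc and B.-V.~Matioc \cite[Theorem~1.1]{MM21}.
If $p\in(1,2]$, $1+1/p<\ov s<s<2$, and $f_0\in W^s_p(\R)$, then \eqref{P} has a unique maximal solution
\[
f\in {\rm C}([0,T^+),W^s_p(\R))\cap{\rm C}((0,T^+),W^{\ov s+1}_p(\R))\cap{\rm C}^1((0,T^+),W^{\ov s-2}_p(\R)).
\]
It belongs to ${\rm C}^\infty((0,T^+),W^n_p(\R))$, hence also to ${\rm C}^\infty((0,T^+),H^n(\R))$, for all $n\in\N$, and
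\begin{equation}\label{crit}
T^+<\infty\qquad\Longrightarrow\qquad\sup_{t\in[0,T^+)}\|f(t)\|_{W^s_p}=\infty.
\end{equation}
The norm in \eqref{crit} controls a H\"older norm of $f'$.
It is subcritical for the scaling $f\mapsto r^{-1}f(r^3t,rx)$, which preserves \eqref{P} when $\Delta_\rho=0$.

Well-posedness in subcritical spaces is also known for general viscosities, see \cite{Ng20} for the $L_2$-based theory in any dimension and \cite{MM23} for all $p\in(1,\infty)$.
More recent work reaches the critical level.
Lazar \cite{La24} obtained global solutions for regular data which are small in $\dot H^{3/2}$, relative to other critical norms.
Chen, Hu, and Q.-H.~Nguyen \cite{CHN24,CHN26a} proved local well-posedness of \eqref{P} for Lipschitz data which are close to a smooth function in $\dot B^1_{\infty,\infty}$, and they treated general viscosities in a logarithmically subcritical class in \cite{CHN26b}.
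All these results require that the slope oscillates little, in a suitable norm, at small length scales.
For $\sigma=0$ and $\Delta_\rho>0$, solutions can be continued while the slope is bounded and uniformly continuous \cite{CGSV17}, and they are global if the initial slope is less than $1$ \cite{Ca19}.
These two theorems rest on maximum principles, which are not available for the third order equation \eqref{P}.

Our goal is to replace the bound in \eqref{crit} by conditions which allow large oscillations of the slope at all scales.
Let $\theta:=\arctan f'\in(-\pi/2,\pi/2)$ be the inclination angle of the interface, and set
\[
\omega_*:=\arccos(3-2\sqrt2)=80.12\ldots^\circ,\qquad L_*:=\tan\omega_*=\big(16+12\sqrt2\big)^{1/2}=5.74\ldots
\]

\begin{thm}\label{MT1}
Let $p\in(1,2]$, $s\in(1+1/p,2)$, and let $f$ be the maximal solution to \eqref{P} determined by $f_0\in W^s_p(\R)$.
Let $0<t_0<T<\infty$ with $T\leq T^+$.
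Each of the following conditions implies that $T<T^+$:
\begin{itemize}
\item[(i)] $\sup_{t\in[t_0,T)}\|f'(t)\|_\infty<L_*$;
\item[(ii)] $\sup_{t\in[t_0,T)}\|f'(t)\|_\infty<\infty$, and there are $\delta>0$ and $\omega<\omega_*$ such that
\[
|\theta(t_1,x_1)-\theta(t_2,x_2)|\leq2\omega\qquad\text{for $t_1,\,t_2\in[t_0,T)$ and $|x_1-x_2|\leq\delta$;}
\]
\item[(iii)] for some $q\in(1,\infty]$, one of the functions $(f'')_+$ and $(f'')_-$ is bounded in $L_q(\R)$ on $[t_0,T)$.
\end{itemize}
In particular, $f$ is global if for each finite $T\leq T^+$ one of these conditions holds for some $t_0$.
\end{thm}

For example, (ii) holds whenever $-2.7\leq f'\leq M$, with $M$ arbitrarily large.
Theorem~\ref{MT1} follows from a description of the singularities which may form while the slope stays bounded.
Let
\[
Q_r(t,x):=(t-r^3,t)\times(x-r,x+r).
\]
If $T^+<\infty$, we call $x\in\R$ \emph{regular} if $f'$ is uniformly H\"older continuous on $Q_r(T^+,x)$ for some $r>0$.
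The remaining points form the closed \emph{singular set} $\Sigma$.

\begin{thm}\label{MT2}
Let $f$ be as in Theorem~\ref{MT1}. Assume that $T^+<\infty$ and
\[
L:=\limsup_{t\to T^+}\|f'(t)\|_\infty<\infty,\qquad\text{and set}\qquad\gamma_L:=\frac{2\sqrt{1+L^2}}{2+L^2}.
\]
Then, for each $t_0\in(0,T^+)$, the following hold:
\begin{itemize}
\item[(i)] $f$ is bounded in $H^\nu(\R)$ on $[t_0,T^+)$ for all $\nu<1+3\gamma_L/2$;
\item[(ii)] $\Sigma$ is nonempty and compact, and its Hausdorff dimension is at most $1-3\gamma_L$;
\item[(iii)] $\displaystyle\lim_{r\to0}\,\osc_{Q_r(T^+,x)}\theta\geq2\omega_*>160^\circ$ for every $x\in\Sigma$;
\item[(iv)] neither $\{(f''(t))_+\}_{t\in[t_0,T^+)}$ nor $\{(f''(t))_-\}_{t\in[t_0,T^+)}$ is uniformly integrable on any neighborhood of a point of $\Sigma$.
\end{itemize}
\end{thm}

The optimal statement would be that any bound on the slope prevents blow-up, which amounts to Theorem~\ref{MT1} with $90^\circ$ in place of $\omega_*$.
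We neither prove nor disprove this.
Theorem~\ref{MT2} shows what a counterexample would have to look like.
We also stress that our criteria, like \eqref{crit}, are conditions on the solution and not on $f_0$.

The proofs have two main ingredients.
Up to gravity, \eqref{P} is the gradient flow of the length, which is a convex functional of $f$, for a metric which depends on $f$.
We first show that this metric differs from the flat one by a factor of at most $(1+\|f'\|_\infty^2)^{1/2}$.
We then prove a monotonicity formula for convex gradient flows which requires no regularity of the metric.
It yields a gain of $3\gamma/2$ derivatives over the energy space for each $\gamma<\gamma_L$, and this passes the critical space $H^{3/2}(\R)$ precisely when $L<L_*$.

Several ideas are borrowed from other settings.
The form of the monotone quantity is modeled on those of Giga and Kohn \cite{GK85} and Weiss \cite{We99}.
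Regularity under an explicit bound on an ellipticity ratio is the theme of the Cordes--Koshelev theory \cite{Ko95}.
The vertical extension of the Cauchy integral in Section~\ref{Sec:1} is familiar from the Kato square root problem \cite{KM85}.
The partial regularity argument follows the scheme of \cite{CKN82}, with a blow-up and Liouville argument for the nonlocal terms as in \cite{Se15}.
A one-sided criterion for the Navier--Stokes equations appears in \cite{SS02}.

\subsection*{Notation}
We write $\|\cdot\|_q$ for the norm of $L_q(\R)$, $v_\pm:=\max\{\pm v,0\}$, and $Q_r:=Q_r(0,0)$.
The Fourier transform is unitary, $\Lambda$ is the multiplier with symbol $|\xi|$, and $\|u\|_{H^\nu}:=\|(1+\Lambda)^\nu u\|_2$.
We set
\[
W(v):=\sqrt{1+v^2}-1,\qquad\text{so that}\qquad|W'|\leq1,\quad0<W''\leq1,\quad\kappa(f)=(W'(f'))'.
\]
We use the following two standard inequalities.
\begin{itemize}
\item[(a)] The Gagliardo--Nirenberg inequality, cf. \cite{BM18},
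\begin{equation}\label{GN}
\|u'\|_3^3\leq C\|u\|_\infty\|u\|_{H^{3/2}}^2,\qquad u\in H^{3/2}(\R).
\end{equation}
\item[(b)] If $\Xi\in{\rm C}^\infty(\R)$ and $\Xi(0)=0$, then, cf. \cite[Theorem~2.87]{BCD11},
\begin{equation}\label{Moser}
\|\Xi(u)\|_{H^{3/2}}\leq C(\Xi)\|u\|_{H^{3/2}}\qquad\text{for $u\in H^{3/2}(\R)$ with $\|u\|_\infty\leq1$.}
\end{equation}
\end{itemize}

\subsection*{Outline}
The metric is studied in Section~\ref{Sec:1}, and the monotonicity formula in Section~\ref{Sec:2}.
Section~\ref{Sec:3} contains three local regularity criteria and ends with the proofs of the main results.
Two auxiliary lemmas are deferred to Appendix~\ref{Sec:A} and Appendix~\ref{Sec:B}.

\section{The two-phase Dirichlet--Neumann operator}\label{Sec:1}

Given $g\in{\rm C}^\infty(\R)$ with bounded derivative, we set $z(x):=x+ig(x)$ and, for real-valued $u,\,v\in H^1(\R)$,
\begin{equation}\label{defD}
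\bD(g)[u](x):=\frac1\pi\re\PV\int_\R\frac{z'(x)u'(y)}{z(x)-z(y)}\,dy,\qquad\fa_g(u,v):=\int_\R v\,\bD(g)[u]\,dx.
\end{equation}
Then $\bD(0)=\Lambda$ and $\|u\|_{H^{1/2}}^2=\fa_0(u,u)+\|u\|_2^2$.
After multiplying the time variable by $k\sigma/(2\mu)$, the equation in \eqref{P} reads
\begin{equation}\label{P'}
\p_tf=\bD(f)[\kappa(f)-\lambda f],\qquad\lambda:=\Delta_\rho/\sigma.
\end{equation}
Our theorems are not affected by this change of time scale, and we work with \eqref{P'} from now on.

For Lipschitz functions $a_i$ and $b_i$, the operators
\[
B_{n,m}(a_1,\ldots,a_m)[b_1,\ldots,b_n,u](x):=\PV\int_\R\frac{u(x-y)}{y}\frac{\prod_{i=1}^n(\delta_{[x,y]}b_i/y)}{\prod_{i=1}^m[1+(\delta_{[x,y]}a_i/y)^2]}\,dy
\]
satisfy, with $C=C(n,m,\max_i\|a_i'\|_\infty)$,
\begin{equation}\label{CMM}
\|B_{n,m}(a_1,\ldots,a_m)[b_1,\ldots,b_n,u]\|_2\leq C\|u\|_2\prod_{i=1}^n\|b_i'\|_\infty.
\end{equation}
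This is a form of the Coifman--McIntosh--Meyer theorem \cite{CMM82}, see \cite[Lemma~2.1]{MM21}.

\begin{lemma}\label{L:D}
Let $g,\,h\in{\rm C}^\infty(\R)$ satisfy $\|g'\|_\infty,\,\|h'\|_\infty\leq L$.
There is $C=C(L)$ such that the following hold for $u\in H^1(\R)$.
\begin{itemize}
\item[(i)] $\|\bD(g)[u]\|_2\leq C\|u'\|_2$. The form $\fa_g$ is symmetric, and
\begin{equation}\label{log}
\fa_g(u,v)=-\frac1\pi\int_{\R^2}\ln|z(x)-z(y)|\,u'(y)v'(x)\,d(x,y)\qquad\text{if $u,\,v\in{\rm C}_0^\infty(\R)$.}
\end{equation}
\item[(ii)] $\displaystyle|\bD(g)[u](x)|\leq C\int_\R\frac{|u(y)|}{|x-y|^2}\,dy$ for $x\notin\supp u$.
\item[(iii)] $\|\bD(g)[\eta u]-\eta\bD(g)[u]\|_2\leq C\|\eta'\|_\infty\|u\|_2$ for $\eta\in{\rm C}_0^\infty(\R)$.
\item[(iv)] $|\fa_g(u,u)-\fa_h(u,u)|\leq C\|g'-h'\|_\infty\|u\|_{H^{1/2}}^2$.
\end{itemize}
\end{lemma}
\begin{proof}
The bound in (i) follows from \eqref{CMM} and $\pi\bD(g)[u]=B_{0,1}(g)[u']+g'B_{1,1}(g)[g,u']$.
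For $u\in{\rm C}_0^\infty(\R)$, the function $\bD(g)[u]$ is the derivative of
\begin{equation}\label{psi}
\psi(x):=\frac1\pi\int_\R\ln|z(x)-z(y)|\,u'(y)\,dy.
\end{equation}
This gives \eqref{log} and, by density, the symmetry.
Assertion (ii) follows by integrating by parts in \eqref{defD}.

To prove (iii) we may assume that $u\in{\rm C}_0^\infty(\R)$.
The commutator is given by \eqref{defD} with $u'(y)$ replaced by $\p_y[(\eta(y)-\eta(x))u(y)]$.
We integrate by parts.
The boundary terms at $y=x\pm\e$ cancel as $\e\to0$, and the commutator equals
\[
\frac1\pi\re\PV\int_\R\frac{z'(x)z'(y)(\eta(x)-\eta(y))}{(z(x)-z(y))^2}\,u(y)\,dy.
\]
This is the real part of
\[
\frac{z'}\pi\big(B_{1,2}(g,g)[\eta,z'u]-2iB_{2,2}(g,g)[g,\eta,z'u]-B_{3,2}(g,g)[g,g,\eta,z'u]\big),
\]
and \eqref{CMM} applies.

Finally, the identity $B_{n,1}(g)[\ldots,u]-B_{n,1}(h)[\ldots,u]=B_{n+2,2}(g,h)[\ldots,h+g,h-g,u]$ and \eqref{CMM} show that $\bD(g)-\bD(h)$ has norm at most $C\|g'-h'\|_\infty$ in $\kL(H^1(\R),L_2(\R))$.
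By symmetry the same is true in $\kL(L_2(\R),H^{-1}(\R))$, and interpolation yields (iv).
\end{proof}

The constants in the next estimate determine the value of $\omega_*$.

\begin{prop}\label{P:form}
Let $\omega\in[0,\pi/2)$ and let $g\in{\rm C}^\infty(\R)$ satisfy $\|g'\|_\infty\leq\tan\omega$. Then
\[
\cos\omega\;\fa_0(u,u)\leq\fa_g(u,u)\leq\frac{\fa_0(u,u)}{\cos\omega},\qquad u\in H^1(\R).
\]
In particular, $\fa_g$ extends to $H^{1/2}(\R)$ with the same bounds.
\end{prop}
\begin{proof}
By density, let $u\in{\rm C}_0^\infty(\R)$.
Let $\Omega_+$ and $\Omega_-$ be the domains above and below the graph of $g$, and set
\[
\Psi(\zeta):=\frac1{2\pi i}\int_\R\frac{u(y)z'(y)}{z(y)-\zeta}\,dy,\qquad\zeta\in\Omega_+\cup\Omega_-.
\]
This function is holomorphic and smooth up to the graph from either side.
It satisfies $\Psi=O(|\zeta|^{-1})$ and $\Psi'=O(|\zeta|^{-2})$ at infinity.
Let $\Psi_\pm(x)$ be its limits at $z(x)$ from $\Omega_\pm$.
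Plemelj's formula gives $\Psi_+-\Psi_-=u$.
Since $2\pi\im\Psi(\zeta)=\int_\R\ln|z(y)-\zeta|\,u'(y)\,dy$, we also have $\im\Psi_\pm=\psi/2$, with $\psi\in H^1(\R)$ from \eqref{psi}.
The Jacobian of $\Psi$ is $|\Psi'|^2$, so Stokes' theorem yields
\begin{equation}\label{Dir}
2\int_{\Omega_+\cup\Omega_-}|\Psi'|^2=\int_\R\re(\Psi_+-\Psi_-)\,\psi'\,dx=\int_\R u\psi'\,dx=\fa_g(u,u).
\end{equation}
For $x\in\R$ and $r>0$ we define
\[
U_\pm(x,r):=\Psi(z(x)+ir)\pm\Psi(z(x)-ir).
\]
With $\alpha:=\Psi'(z+ir)$ and $\beta:=\Psi'(z-ir)$ we have $\p_xU_\pm=z'(\alpha\pm\beta)$ and $\p_rU_\pm=i(\alpha\mp\beta)$.
The maps $(x,r)\mapsto z(x)\pm ir$ preserve area and $|z'|\cos\omega\leq1$.
Hence the parallelogram law and \eqref{Dir} give
\[
\int_0^\infty\!\!\int_\R\big(\cos^2\omega\,|\p_xU_\pm|^2+|\p_rU_\pm|^2\big)\,dx\,dr\leq\fa_g(u,u).
\]
The traces of $\re U_-$ and $\im U_+$ at $r=0$ are $u$ and $\psi$.
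After the substitution $r\mapsto r\cos\omega$, Dirichlet's principle in the half-plane therefore shows that
\[
\cos\omega\;\fa_0(u,u)\leq\fa_g(u,u)\qquad\text{and}\qquad\cos\omega\;\fa_0(\psi,\psi)\leq\fa_g(u,u).
\]
The first inequality is the lower bound.
The upper bound follows from the second one, because $\fa_g(u,u)^2=(\int_\R u\psi'\,dx)^2\leq\fa_0(u,u)\fa_0(\psi,\psi)$.
\end{proof}

\section{A monotonicity formula and weighted dissipation estimates}\label{Sec:2}

We start with an abstract result.
Condition (a) below holds if $E$ is a convex function of $u$ with differential $m$.
Condition (b) says that $u$ is a gradient flow of $E$, up to an error of size $\varrho$.

\begin{lemma}\label{L:mon}
Let $V$ be a real Hilbert space, $c\in(0,1]$, and $0<\gamma<2c/(1+c^2)$.
Let $u\in{\rm C}^1([t_1,t_2],V')$, $m\in{\rm C}([t_1,t_2],V)$, $E\in{\rm C}^1([t_1,t_2],[0,\infty))$, and $\varrho\in{\rm C}([t_1,t_2])$.
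Assume for each $t\in[t_1,t_2]$ that
\begin{itemize}
\item[(a)] $\p_tE(t)=\langle\p_tu(t)|m(t)\rangle$ and $E(t)-E(t_2)\leq\langle u(t)-u(t_2)|m(t)\rangle$;
\item[(b)] there is a symmetric bilinear form $b_t$ on $V$ such that, for all $v\in V$,
\[
c\|v\|_V^2\leq b_t(v,v)\leq c^{-1}\|v\|_V^2,\qquad|\langle\p_tu(t)|v\rangle+b_t(m(t),v)|\leq\varrho(t)\|v\|_V.
\]
\end{itemize}
Then, with $C=C(c,\gamma)$,
\[
\int_{t_1}^{t_2}\frac{\|m\|_V^2+\|\p_tu\|_{V'}^2}{(t_2-t)^\gamma}\,dt\leq\frac{CE(t_1)}{(t_2-t_1)^\gamma}+C\int_{t_1}^{t_2}\frac{\varrho^2}{(t_2-t)^\gamma}\,dt.
\]
\end{lemma}
\begin{proof}
We identify $V'$ with $V$ and use $\tau:=t_2-t$ as variable, with a dot for $d/d\tau$.
Set $w:=u-u(t_2)$ and $\kE:=E-E(t_2)$, and let $A$ be the self-adjoint operator which represents $b_t$.
The assumptions become
\[
\dot\kE=\langle\dot w|m\rangle,\qquad\kE\leq\langle w|m\rangle,\qquad\|\dot w-Am\|\leq\varrho.
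\]
As in Kantorovich's inequality, $(A-c)(c^{-1}-A)\geq0$ implies $(c+c^{-1})\langle Am|m\rangle\geq\|m\|^2+\|Am\|^2$.
Fixing $\gamma_1\in(\gamma,2c/(1+c^2))$, we infer from Young's inequality that
\begin{equation}\label{Kan}
\dot\kE\geq\frac{\gamma_1}2\big(\|m\|^2+\|\dot w\|^2\big)-C\varrho^2.
\end{equation}
We now consider
\[
M(\tau):=(1+\gamma)\Big(\frac{\kE}{\tau^\gamma}-\frac\gamma2\,\frac{\|w\|^2}{\tau^{1+\gamma}}\Big).
\]
Setting $y:=(1+\gamma)w/\tau$, we compute
\begin{align*}
\tau^\gamma\dot M&=(1+\gamma)\dot\kE-\gamma(1+\gamma)\frac\kE\tau+\frac\gamma2\|y\|^2-\gamma\langle y|\dot w\rangle\\
&\geq\dot\kE+\gamma\Big(\langle\dot w|m\rangle-\langle y|m\rangle+\frac12\|y\|^2-\langle y|\dot w\rangle\Big)\\
&=\dot\kE+\frac\gamma2\big(\|y-m-\dot w\|^2-\|m\|^2-\|\dot w\|^2\big).
\end{align*}
By \eqref{Kan}, $\tau^\gamma\dot M\geq\frac12(\gamma_1-\gamma)(\|m\|^2+\|\dot w\|^2)-C\varrho^2$.
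Since $\gamma<1$, we have $M(\tau)\to0$ as $\tau\to0$, and clearly $M\leq2\tau^{-\gamma}E$.
It remains to integrate $\dot M$ over $(0,t_2-t_1)$.
\end{proof}

In the rest of the paper $f$ is a maximal solution with $T:=T^+<\infty$, $t_0\in(0,T)$, and $\kappa:=\kappa(f)$.
Constants may depend on $f$ and $t_0$, but not on $t\in[t_0,T)$.

\begin{lemma}\label{L:en}
The quantity $\|f\|_2^2+\int_\R W(f')\,dx$ is bounded on $[t_0,T)$.
\end{lemma}
\begin{proof}
Since $\fa_f$ is symmetric and nonnegative, \eqref{P'} gives
\[
\frac d{dt}\int_\R\Big(\frac{f^2}2+W(f')\Big)\,dx=\fa_f(\kappa-\lambda f,f-\kappa)\leq\frac{(1-\lambda)^2}4\,\fa_f(f,f).
\]
The identity behind the $L_2$-maximum principle of \cite[Section~2]{CCGS13} states that
\[
\fa_f(f,f)=\frac1{2\pi}\int_{\R^2}\ln\big(1+(\delta_{[x,y]}f/y)^2\big)\,d(x,y).
\]
For $|y|\leq1$ we use $\ln(1+v^2)\leq2W(v)$ and Jensen's inequality, and for $|y|>1$ we use $\ln(1+v^2)\leq v^2$.
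Thus $\fa_f(f,f)\leq C\int_\R(f^2+W(f'))\,dx$, and Gronwall's lemma applies.
\end{proof}

From here until the proofs of the main results we assume that, for some $L>0$,
\begin{equation}\label{slope}
\|f'(t)\|_\infty\leq L\qquad\text{for $t\in[t_0,T)$.}
\end{equation}
By Lemma~\ref{L:en}, $f$ is then bounded in $H^1(\R)$, so $\kappa$ is bounded in $H^{-1}(\R)$ and $\bD(f)[f]$ is bounded in $L_2(\R)$.
Interpolation, together with \eqref{GN} and \eqref{Moser} for $u=W'(f')$, shows that
\begin{equation}\label{int}
\|\kappa\|_2^3+\|\kappa\|_3^3+\|f\|_{H^{5/2}}^2\leq C\big(1+\|\kappa\|_{H^{1/2}}^2\big).
\end{equation}

\begin{prop}\label{P:glob}
For each $\gamma\in(0,\gamma_L)$ we have
\begin{equation}\label{wd}
\sup_{t_2\in(t_0,T]}\int_{t_0}^{t_2}\frac{\|\kappa\|_{H^{1/2}}^2+\|\p_tf\|_{H^{-1/2}}^2}{(t_2-t)^\gamma}\,dt<\infty,\qquad\sup_{t\in[t_0,T)}\|f(t)\|_{H^{1+3\gamma/2}}<\infty.
\end{equation}
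If $f'(t)$ converges uniformly as $t\to T$, then \eqref{wd} holds for all $\gamma\in(0,1)$.
\end{prop}
\begin{proof}
We apply Lemma~\ref{L:mon} with $V=H^{1/2}(\R)$ and
\[
u:=f,\qquad m:=-\kappa,\qquad E:=\int_\R W(f')\,dx,\qquad b_t(v_1,v_2):=\fa_{f(t)}(v_1,v_2)+\int_\R v_1v_2\,dx.
\]
Condition (a) holds because $W$ is convex.
For the first claim we take $t_1=t_0$.
By \eqref{P'} and Proposition~\ref{P:form}, condition (b) holds with $\varrho=C(1+\|\kappa\|_2)$ and $c=(1+L^2)^{-1/2}$, and then $2c/(1+c^2)=\gamma_L$.
For the second claim we take $t_1$ close to $T$ and use $b_{t_1}$ as scalar product on $V$.
By Lemma~\ref{L:D}~(iv), $c$ is then as close to $1$ as we wish.

Let $h_0:=(T-t_1)/2$.
Since $f$ is smooth on $[t_0,t_1+h_0]$, it suffices to consider $t_2\geq t_1+h_0$.
By \eqref{int} we have $\varrho^2\leq\e\|m\|_V^2+C(\e)$ for each $\e>0$, so the error term can be absorbed.
This proves the first bound for $t_2<T$, and for $t_2=T$ it follows from Fatou's lemma.

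For the second bound we use the elementary inequality
\[
|y(0)|^2\leq2h^\gamma\int_0^{h_0}\tau^{-\gamma}\big(h^{-1}|y|^2+h|\dot y|^2\big)\,d\tau,\qquad0<h\leq h_0,
\]
with $y(\tau):=\widehat f(t_2-\tau,\xi)$ and $h:=h_0(1+|\xi|)^{-3}$.
Multiplying by $(1+|\xi|)^{2+3\gamma}$ and integrating, we get
\[
\|f(t_2)\|_{H^{1+3\gamma/2}}^2\leq C\int_{t_1}^{t_2}\frac{\|f\|_{H^{5/2}}^2+\|\p_tf\|_{H^{-1/2}}^2}{(t_2-t)^\gamma}\,dt.
\]
The right side is bounded by \eqref{int} and the first bound.
\end{proof}

We record two consequences, which hold for every value of $L$.
First, fixing $\gamma\in(0,\gamma_L)$, we obtain from H\"older's inequality, \eqref{int}, and \eqref{wd} that, uniformly in $t_2\in(t_0,T]$,
\begin{equation}\label{err}
\int_{t_0}^{t_2}\frac{\|\kappa\|_2^2}{(t_2-t)^{1/3}}\,dt\leq\Big(\int_{t_0}^{t_2}\frac{\|\kappa\|_2^3}{(t_2-t)^\gamma}\,dt\Big)^{2/3}\Big(\int_{t_0}^{t_2}\frac{dt}{(t_2-t)^{1-2\gamma}}\Big)^{1/3}\leq C.
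\end{equation}
Second, as $\p_tf\in L_2((t_0,T),H^{-1/2}(\R))$, there is $f_T$ with $\|f(t)-f_T\|_{H^{-1/2}}=o((T-t)^{1/2})$.
Interpolation with the $H^1$-bound gives
\begin{equation}\label{fT}
\|f(t)-f_T\|_\infty\to0\qquad\text{and}\qquad\|f(t)-f_T\|_2=o\big((T-t)^{1/3}\big)\qquad\text{as $t\to T$.}
\end{equation}

\section{Local regularity criteria}\label{Sec:3}

We first localize the energy.
Let $g=g(t,x)$ be smooth, $\ell\in\R$, $J$ a bounded open interval, and $\eta\in{\rm C}_0^\infty(J,[0,1])$.
With $W_\ell(v):=W(v)-W(\ell)-W'(\ell)(v-\ell)$ we set
\begin{equation}\label{Em}
E:=\int_\R\eta^2W_\ell(g')\,dx\geq0,\qquad m:=-\eta\kappa(g)-2\eta'W_\ell'(g').
\end{equation}

\begin{lemma}\label{L:loc}
With a constant $C=C(\eta)$ we have
\begin{gather}
\p_tE=\int_\R m\eta\,\p_tg\,dx,\qquad E(t)-E(t_2)\leq\int_\R m(t)\eta\,(g(t)-g(t_2))\,dx,\label{l1}\\
E^{1/2}+\|m\|_2+\|m+\eta\kappa(g)\|_{H^1}\leq C\big(\|\kappa(g)\|_{L_2(J)}+\|g'-\ell\|_{L_2(J)}\big),\label{l2}\\
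\int_{\{\eta=1\}}|\kappa(g)|^3\,dx\leq C\|m\|_{H^{1/2}}^2.\label{l3}
\end{gather}
\end{lemma}
\begin{proof}
The function $v:=\eta^2W_\ell'(g')$ satisfies $v'=-\eta m$.
This and the convexity of $W_\ell$ give \eqref{l1}.
The bound \eqref{l2} follows from $0<W''\leq1$.
Finally, $\|v\|_\infty\leq2$, and $\|v\|_{H^{3/2}}\leq C\|m\|_{H^{1/2}}$ because $v$ is supported in $J$.
Hence \eqref{l3} follows from \eqref{GN}.
\end{proof}

We extend $\kappa$ by zero outside $[t_0,T)\times\R$, so that $\kappa\in L_2(\R^2)$, and introduce the scale invariant quantities
\[
e(P,r):=r^{-1}\|\kappa\|_{L_2(Q_r(P))},\qquad\Phi(P,r):=\sup_{j\geq0}2^{-j/4}e(P,2^jr),
\]
where $j$ runs through the integers.
The definition and H\"older's inequality give
\begin{equation}\label{rec}
\Phi(P,r)=\max\{e(P,r),\,2^{-1/4}\Phi(P,2r)\},\qquad e(P,r)^3\leq\frac{\sqrt2}r\int_{Q_r(P)}|\kappa|^3.
\end{equation}
Let $T_0:=(t_0+T)/2$ and fix $r_0\in(0,1]$ with $8r_0^3\leq T_0-t_0$.
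For $P=(t_P,x_P)\in[T_0,T]\times\R$ and $r\in(0,r_0]$ we set
\[
F(t,x):=r^{-1}f(t_P+r^3t,x_P+rx),\qquad K(t,x):=r\kappa(t_P+r^3t,x_P+rx).
\]
As long as $t_P+r^3t\in[t_0,T)$, in particular for $t\in(-8,0)$, we have $|F'|\leq L$, $K=\kappa(F)$, and
\begin{equation}\label{resc}
\p_tF=\bD(F)[K]+G,\qquad G:=-\lambda r^2\bD(F)[F],\qquad\|G\|_2\leq Cr^{3/2}.
\end{equation}
For $R=2^j$, $j\geq0$, we also have
\begin{equation}\label{tail}
\|K\|_{L_2(Q_R)}\leq R^{5/4}\Phi(P,r),\qquad\Big\|\int_{\{|x|>R\}}\frac{|K(\cdot,x)|}{x^2}\,dx\Big\|_{L_2(-R^3,0)}\leq CR^{-1/4}\Phi(P,r).
\end{equation}
The first bound is the definition of $\Phi$.
The second follows from it by the Cauchy--Schwarz inequality on dyadic intervals.

\begin{lemma}\label{L:Cac}
Fix $\eta\in{\rm C}_0^\infty((-2,2),[0,1])$ with $\eta=1$ on $[-1,1]$.
There is $C>0$ such that for all $P\in[T_0,T]\times\R$ and $r\in(0,r_0]$ there exists $\ell\in[-L,L]$ with
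\[
\|\p_tF\|_{L_2((-8,0),H^{-1}(-2,2))}+\|F'-\ell\|_{L_2(Q_2)}+\|m\|_{L_2((-1,0),H^{1/2}(\R))}\leq C(\Phi(P,r)+r),
\]
where $m$ is defined by \eqref{Em} with $g=F$. Moreover, $\Phi(P,r)\leq C$.
\end{lemma}
\begin{proof}
Let $\Theta:=\Phi(P,r)+r$ and
\[
S(t):=r+\|K(t)\|_{L_2(-4,4)}+\int_{\{|x|>2\}}\frac{|K(t,x)|}{x^2}\,dx.
\]
By \eqref{tail}, $\|S\|_{L_2(-8,0)}\leq C\Theta$.
For $\zeta\in{\rm C}_0^\infty((-2,2))$, Lemma~\ref{L:D}~(i)--(ii) and \eqref{resc} give
\[
\Big|\int_\R\zeta\,\p_tF\,dx\Big|=\Big|\int_\R\big(K\,\bD(F)[\zeta]+G\zeta\big)\,dx\Big|\leq CS\|\zeta\|_{H^1},
\]
which bounds the first term.
Fix such a $\zeta\geq0$ with integral $1$.
Applying the last estimate to $\zeta'$, we see that $\int_\R F'\zeta\,dx$ oscillates by at most $C\Theta$ on $(-8,0)$.
Let $\ell$ be its value at $t=-1$.
Since $|F''|\leq C|K|$, Poincar\'e's inequality bounds the second term.

Next choose $\chi\in{\rm C}_0^\infty((-4,4))$ with $\chi=1$ on $[-3,3]$. Then $\eta\p_tF=-\bD(F)[m]+\kR$, where
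\[
\kR:=\eta G+\big(\eta\bD(F)[\chi K]-\bD(F)[\eta\chi K]\big)+\eta\bD(F)[(1-\chi)K]+\bD(F)[m+\eta K].
\]
Let $S_1:=S+\|F'-\ell\|_{L_2(-2,2)}$.
Lemma~\ref{L:D} and \eqref{l2} yield $\|\kR\|_2+\|m\|_2+E^{1/2}\leq CS_1$.
By \eqref{l1} and Proposition~\ref{P:form},
\[
\p_tE+(1+L^2)^{-1/2}\|m\|_{H^{1/2}}^2\leq CS_1^2.
\]
Integrating from a time in $(-2,-1)$ at which $E\leq C\Theta^2$, we bound the third term.

Finally, \eqref{l3} and \eqref{rec} now imply $e(P,r)^3\leq\sqrt2\int_{Q_1}|K|^3\leq C(\Phi(P,r)+1)^2$.
By the first relation in \eqref{rec}, either $\Phi(P,r)\leq C$ or $\Phi(P,r)\leq\Phi(P,2r)$.
As $\Phi(P,r)\leq r_0^{-1}\|\kappa\|_{L_2(\R^2)}$ for $r>r_0$, the last claim follows by iteration.
\end{proof}

\begin{lemma}\label{L:dec}
There is $\e_0\in(0,r_0]$ such that, for all $P\in[T_0,T]\times\R$ and $0<r\leq\e\leq\e_0$,
\[
\Phi(P,r)\leq\e\qquad\Longrightarrow\qquad\Phi(P,r/2)\leq2^{-1/4}\e.
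\]
\end{lemma}
\begin{proof}
If not, then by \eqref{rec} there are $P_n$ and $r_n\leq\e_n\to0$ with $\Phi(P_n,r_n)\leq\e_n$ and $e(P_n,r_n/2)>2^{-1/4}\e_n$.
Let $F_n$, $K_n$, and $\ell_n$ be the corresponding objects, and set
\[
h_n:=(F_n'-\ell_n)/\e_n,\qquad\varkappa_n:=K_n/\e_n,\qquad\text{so that}\qquad\|\varkappa_n\|_{L_2(Q_{1/2})}>2^{-5/4}.
\]

\noindent{\em Step 1: Compactness.}
Fix $R=2^j$ and apply Lemma~\ref{L:Cac} with radius $Rr_n$, for large $n$.
We have $\Phi(P_n,Rr_n)+Rr_n\leq2R\e_n$.
Comparing on $Q_2$, we see that the constant $\ell$ for this radius differs from $\ell_n$ by at most $C(R)\e_n$.
Hence $\varkappa_n$, $h_n$, and $\p_th_n$ are bounded in $L_2((-R^3,0),H^\nu(-R,R))$ for $\nu=1/2$, $\nu=1$, and $\nu=-2$, respectively.
By the Aubin--Lions lemma, along a subsequence, $\ell_n\to\ell$ and $h_n\to h$ in $L_2(Q_R)$ for all $R$.
Consequently $W_{\ell_n}'(F_n')/\e_n\to bh$ in $L_2(Q_R)$, where $b:=W''(\ell)>0$.
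The spatial derivatives of these functions are the $\varkappa_n$.
Interpolation therefore shows that $\varkappa_n\to\varkappa:=bh'$ in $L_2(Q_R)$.
In particular $\varkappa\neq0$, and $\|\varkappa\|_{L_2(Q_R)}\leq R^{5/4}$ by \eqref{tail}.\medskip

\noindent{\em Step 2: The limit equation.}
Let $\zeta\in{\rm C}_0^\infty((-\infty,0)\times\R)$. Testing \eqref{resc} with $\zeta''$ gives
\begin{equation}\label{test}
\iint h_n\,\p_t\zeta'\,dx\,dt=\iint\varkappa_n\,\bD(F_n)[\zeta'']\,dx\,dt+O(r_n^{1/2}).
\end{equation}
We claim that $\bD(F_n)[\zeta'']$ converges weakly in $L_2((-\infty,0)\times\R)$ to $\Lambda\zeta''=-\Lambda^3\zeta$.
Indeed, this sequence is bounded.
The kernel in \eqref{log} is $\ln|x-y|+\frac12\ln(1+d_n^2)$, where the difference quotients $d_n$ of $F_n$ are bounded and tend to $\ell$ locally in measure.
A constant kernel does not contribute to \eqref{log}, and the claim follows.

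By Lemma~\ref{L:D}~(ii) and \eqref{tail}, for large $R$ the region $\{|x|>R\}$ contributes $O(R^{-1/4})$ to \eqref{test}, uniformly in $n$.
We may thus pass to the limit and obtain $\iint\varkappa\,(\p_t\zeta-b\Lambda^3\zeta)\,dx\,dt=0$.
Lemma~\ref{L:Liou} gives $\varkappa=0$, a contradiction.
\end{proof}

This leads to the first local criterion.

\begin{prop}\label{P:eps}
A point $x_0\in\R$ is regular if
\begin{equation}\label{reg}
\lim_{r\to0}\frac1r\int_{Q_r(T,x_0)}|\kappa|^3=0.
\end{equation}
The set $\Sigma$ is compact. If it is empty, then $f'(t)$ converges uniformly as $t\to T$.
\end{prop}
\begin{proof}
Fix $r\in(0,\e_0]$ and let $Z_r:=\{P\in[T_0,T]\times\R:\Phi(P,r)<\e_0\}$.
This set is relatively open, because the terms defining $\Phi$ are continuous in $P$ and tend to zero uniformly as $j\to\infty$.
For $P\in Z_r$ and $\rho=2^{-j}r$, iterating Lemma~\ref{L:dec} gives $\Phi(P,\rho)\leq2^{-j/4}\e_0$.
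By Lemma~\ref{L:Cac} there are constants $\ell(P,\rho)$ with
\[
\frac1{|Q_{2\rho}|}\int_{Q_{2\rho}(P)}|f'-\ell(P,\rho)|^2\leq C(r)\rho^{1/2}.
\]
Campanato's argument shows that $f'$ is uniformly H\"older continuous on $Z_r\cap\{t<T\}$.

If \eqref{reg} holds, then \eqref{rec} implies $\Phi((T,x_0),2^{-j}\e_0)\to0$.
Thus $(T,x_0)\in Z_r$ for some $r$, and $x_0$ is regular.
Since $\kappa\in L_2(\R^2)$, the set $Z_{\e_0}$ contains $[T_0,T]\times\{|x|\geq R\}$ for large $R$.
Hence $\Sigma$ is compact.
If $\Sigma=\emptyset$, a finite covering of $[-R,R]$ shows that $f'$ is uniformly continuous on $[T_0,T)\times\R$.
\end{proof}

For the second criterion we apply the monotonicity formula in rotated coordinates.
The localization errors are controlled by \eqref{err}.

\begin{prop}\label{P:osc}
If $\lim_{r\to0}\osc_{Q_r(T,x_0)}\theta<2\omega_*$, then $x_0$ is regular.
\end{prop}
\begin{proof}
\noindent{\em Step 1: Rotation.}
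Choose $\delta>0$, $\beta\in\R$, and $\omega\in(0,\omega_*)$ such that $|\theta-\beta|\leq\omega$ on $Q_\delta(T,x_0)$.
Let $I:=(x_0-\delta,x_0+\delta)$ and
\[
X(t,x)+iY(t,x):=e^{-i\beta}\big(x-x_0+i(f(t,x)-f_T(x_0))\big).
\]
Then $X'+iY'=e^{i(\theta-\beta)}/\cos\theta$, so $\cos\omega\leq X'\leq\sqrt{1+L^2}$ on $Q_\delta(T,x_0)$.
Set $d:=(\delta\cos\omega)/4$.
By \eqref{fT} there is $t_1\in(\max\{t_0,T-\delta^3\},T)$ with $|X(t,x_0)|<d/2$ for $t\in[t_1,T)$.
For these $t$ we have $[-3d,3d]\subset X(t,I)$.
The relation $g(t,X(t,x))=Y(t,x)$, $x\in I$, therefore defines a smooth function $g$ on $[t_1,T)\times[-3d,3d]$, and differentiation gives
\begin{equation}\label{rot}
|g'|\leq\tan\omega,\qquad\kappa(g)(t,X)=\kappa,\qquad(\p_tg)(t,X)\,X'=\p_tf.
\end{equation}
We keep $g$ on $J:=(-2d,2d)$ and extend it smoothly to $\R$ by cutting off $g'$.
This preserves the bound $|g'|\leq\tan\omega$.

For $v\in{\rm C}_0^\infty(J)$, let $\wt v:=v\circ X(t,\cdot)$ on $I$ and $\wt v:=0$ elsewhere.
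The integral in \eqref{log} is invariant under rigid motions and reparametrizations, so
\begin{equation}\label{inv}
\fa_{f(t)}(\wt v_1,\wt v_2)=\fa_{g(t)}(v_1,v_2),\qquad v_1,\,v_2\in{\rm C}_0^\infty(J).
\end{equation}

\noindent{\em Step 2: The weighted estimate.}
Fix $\eta\in{\rm C}_0^\infty(J,[0,1])$ with $\eta=1$ on $[-d,d]$, and define $E$ and $m$ by \eqref{Em} with $\ell=0$.
Let $V$ be the closure of ${\rm C}_0^\infty(J)$ in $H^{1/2}(\R)$.
We view $u:=\eta g$ as an element of $V'$ by the $L_2$-pairing, and we let $b_t$ be the sum of $\fa_{g(t)}$ and the $L_2$-scalar product.
Condition (a) of Lemma~\ref{L:mon} is \eqref{l1}.
For $v\in{\rm C}_0^\infty(J)$, the following equalities hold up to errors bounded by $C(1+\|\kappa\|_2)\|v\|_2$:
\[
\langle\p_tu|v\rangle=\int_\R\wt v\,\wt\eta\,\p_tf\,dx\approx\fa_f(\wt\eta\kappa,\wt v)=\fa_g(\eta\kappa(g),v)\approx-b_t(m,v).
\]
The first step is \eqref{rot}, the second uses \eqref{P'} and Lemma~\ref{L:D}~(iii), the third is \eqref{inv}, and the last uses \eqref{l2} and Lemma~\ref{L:D}~(i).
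By Proposition~\ref{P:form}, condition (b) thus holds with $c=\cos\omega$ and $\varrho=C(1+\|\kappa\|_2)$.

Since $c>3-2\sqrt2$, we have $2c/(1+c^2)>1/3$.
We apply Lemma~\ref{L:mon} with $\gamma=1/3$ on $[t_1,t_2]$ and let $t_2\to T$.
In view of \eqref{err}, \eqref{l3}, and Fatou's lemma,
\[
\int_{t_1}^T\frac1{(T-t)^{1/3}}\int_{\{x\in I:\,|X(t,x)|<d\}}|\kappa|^3\,dx\,dt<\infty.
\]
For small $r$ the cylinder $Q_r(T,x_0)$ lies in the domain of integration, and $r^{-1}\leq(T-t)^{-1/3}$ on it.
This proves \eqref{reg}.
\end{proof}

The third criterion places no restriction on the oscillation of $\theta$.
The idea is that a nearly convex graph lies almost above its final profile, and so has almost no length left to dissipate.

\begin{prop}\label{P:one}
If $\{(f''(t))_-\}_{t\in[t_0,T)}$ or $\{(f''(t))_+\}_{t\in[t_0,T)}$ is uniformly integrable on a neighborhood of $x_0$, then $x_0$ is regular.
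\end{prop}
\begin{proof}
Since $-f$ also solves \eqref{P'}, we only consider the first case.
Let $I:=(x_0-2\delta,x_0+2\delta)$ be such that
\[
\varpi(h):=\sup\Big\{\int_A(f''(t))_-\,dx:\ t\in[t_0,T),\ A\subset I,\ |A|\leq h\Big\}\to0\qquad\text{as $h\to0$.}
\]
As $\int_If''\,dx\leq2L$, the functions $f''(t)$ are bounded in $L_1(I)$.
Hence $f_T'$ has bounded variation on $I$.
We set $J:=(x_0-\delta,x_0+\delta)$ and $w_r:=f(T-r^3)-f_T$.\medskip

\noindent{\em Step 1: Pointwise bounds for $w_r$.}
We claim that
\begin{equation}\label{pw}
\|w_r\|_\infty\leq Cr\qquad\text{and}\qquad\sup_J\,(w_r)_-=o(r)\qquad\text{as $r\to0$.}
\end{equation}
Let $R\geq1$ and $Rr\leq r_0$.
We apply Lemma~\ref{L:Cac} at $P=(T,x)$ with radius $Rr$ and integrate $\p_tF$ over $(-R^{-3},0)$.
Since $\Phi\leq C$, this gives
\begin{equation}\label{av}
\Big|\int_\R w_r(x+Rry)\zeta(y)\,dy\Big|\leq CR^{-1/2}r\|\zeta\|_{H^1},\qquad x\in\R,\ \zeta\in{\rm C}_0^\infty((-2,2)).
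\end{equation}
The choice $R=1$ and the bound $|w_r'|\leq2L$ prove the first claim.

Now let $\e\in(0,1)$.
We divide $I$ into finitely many intervals such that $f_T'$ oscillates by at most $\e$ in the interior of each.
Choose $h_0>0$ with $\varpi(h_0)\leq\e$ and such that all these intervals are longer than $4h_0$.
Given $x\in J$, there is $\iota\in\{\pm1\}$ such that the open interval between $x$ and $x+2\iota h_0$ lies in one of them.
For $0<\iota h\leq h_0$ we then have
\[
w_r(x)-2w_r(x+h)+w_r(x+2h)=\int_0^h\big(w_r'(x+y+h)-w_r'(x+y)\big)\,dy\geq-2\e|h|.
\]
Let $R:=\e^{-2/3}$ and let $r$ be small.
We put $h=\iota Rry$ and average over $y$ against a fixed probability density in ${\rm C}_0^\infty((0,1))$.
By \eqref{av},
\[
w_r(x)\geq-CR^{-1/2}r-2\e Rr\geq-C\e^{1/3}r,
\]
and \eqref{pw} is proved.\medskip

\noindent{\em Step 2: The remaining dissipation.}
Let $\eta\in{\rm C}_0^\infty(J,[0,1])$ equal $1$ near $x_0$, and define $E$ and $m$ by \eqref{Em} with $g=f$ and $\ell=0$.
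Lemma~\ref{L:D} and \eqref{l2} give $\|\eta\p_tf+\bD(f)[m]\|_2+\|m\|_2\leq C(1+\|\kappa\|_2)$.
Therefore
\[
\p_tE+(1+L^2)^{-1/2}\|m\|_{H^{1/2}}^2\leq C(1+\|\kappa\|_2^2).
\]
By \eqref{err}, the integral of the right side over $(T-r^3,T)$ is $o(r)$.
Using the inequality in \eqref{l1} with $t_2\to T$, we find
\[
\int_{T-r^3}^T\|m\|_{H^{1/2}}^2\,dt\leq C\int_J\big((f'')_+(w_r)_-+(f'')_-|w_r|\big)\,dx+C\|w_r\|_2+o(r),
\]
where $f''$ is evaluated at time $T-r^3$.
By \eqref{fT}, $\|w_r\|_2=o(r)$.
The integral of $(f'')_+(w_r)_-$ is $o(r)$ by \eqref{pw}.
For each $\e>0$, Chebyshev's inequality and \eqref{pw} give
\[
\int_J(f'')_-|w_r|\,dx\leq C\e r+Cr\,\varpi\big(\|w_r\|_2^2/(\e r)^2\big)=C\e r+o(r).
\]
Hence $\int_{T-r^3}^T\|m\|_{H^{1/2}}^2\,dt=o(r)$, and \eqref{l3} yields \eqref{reg}.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem~\ref{MT2}]
The assertions do not depend on the choice of $t_0$, and $\gamma_L$ is continuous in $L$.
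After increasing $L$ slightly and taking $t_0$ close to $T$, we may thus assume \eqref{slope}.
Assertions (i), (iii), and (iv) are then contained in Propositions~\ref{P:glob}, \ref{P:osc}, and~\ref{P:one}.

By Proposition~\ref{P:eps}, $\Sigma$ is compact.
If it were empty, $f'(t)$ would converge uniformly.
Proposition~\ref{P:glob} with $\gamma=1/2$ would then bound $f$ in $H^{7/4}(\R)$, contrary to Lemma~\ref{L:Lp}.
So $\Sigma\neq\emptyset$, and (iii) forces $L\geq L_*$, that is $\gamma_L\leq1/3$.

Finally, let $\gamma\in(0,\gamma_L)$.
By \eqref{int} and \eqref{wd}, the function $\phi(x):=\int_{t_0}^T(T-t)^{-\gamma}|\kappa(t,x)|^3\,dt$ belongs to $L_1(\R)$.
Since $\int_{Q_r(T,x)}|\kappa|^3\leq r^{3\gamma}\int_{x-r}^{x+r}\phi$, Proposition~\ref{P:eps} shows that
\[
\Sigma\subset\Big\{x\in\R:\ \limsup_{r\to0}\frac1{r^{1-3\gamma}}\int_{x-r}^{x+r}\phi>0\Big\}.
\]
For integrable $\phi$, the set on the right has $(1-3\gamma)$-dimensional Hausdorff measure zero, see \cite[Section~2.4.3]{EG92}.
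Letting $\gamma\to\gamma_L$ completes the proof of (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1}]
Assume that $T=T^+$.
Condition (i) implies condition (ii), and condition (ii) contradicts Theorem~\ref{MT2}~(ii)--(iii).

If (iii) holds, we may assume by symmetry that $\|(f''(t))_-\|_q\leq M$ on $[t_0,T)$.
Then $f'(t,x)\leq f'(t,y)+M$ for $x\leq y\leq x+1$, so
\[
\int_{x-1}^xf'\,dy-M\leq f'(t,x)\leq\int_x^{x+1}f'\,dy+M.
\]
Since $|v|\leq1+W(v)$, Lemma~\ref{L:en} shows that the slope is bounded.
As $q>1$, the functions $(f''(t))_-$ are uniformly integrable on bounded intervals.
This contradicts Theorem~\ref{MT2}~(ii) and (iv).
\end{proof}

\appendix
\section{A Liouville theorem}\label{Sec:A}

The following result was used in the proof of Lemma~\ref{L:dec}.

\begin{lemma}\label{L:Liou}
Let $b>0$ and let $\varkappa$ satisfy $\|\varkappa\|_{L_2(Q_R)}\leq CR^{5/4}$ for all $R\geq1$. If
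\begin{equation}\label{weak}
\iint\varkappa\,(\p_t\zeta-b\Lambda^3\zeta)\,dx\,dt=0\qquad\text{for all $\zeta\in{\rm C}_0^\infty((-\infty,0)\times\R)$,}
\end{equation}
then $\varkappa=0$.
\end{lemma}
\begin{proof}
As in \eqref{tail}, the growth assumption gives
\begin{equation}\label{poly}
\int_{-R^3}^0\int_\R\frac{|\varkappa|}{1+x^2}\,dx\,dt\leq CR^3,\qquad R\geq1.
\end{equation}
The quantity $\sup_x(1+x^2)|\Lambda^3\zeta|$ is bounded by a Schwartz seminorm of $\zeta$.
Hence \eqref{weak} extends to $\zeta\in{\rm C}_0^\infty((-\infty,0),\mathcal S(\R))$.
We take $\zeta=\chi(t)e^{bt\Lambda^3}\zeta_0$, where $\chi\in{\rm C}_0^\infty((-\infty,0))$ and $\widehat\zeta_0\in{\rm C}_0^\infty(\R\setminus\{0\})$.
It follows that $\int_\R\varkappa(t)\,e^{bt\Lambda^3}\zeta_0\,dx$ equals a constant for almost all $t<0$.
This constant is zero by \eqref{poly}, because $e^{bt\Lambda^3}\zeta_0$ decays exponentially in $\mathcal S(\R)$ as $t\to-\infty$.

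Letting $\widehat\zeta_0$ run through a countable dense set, we see that the Fourier transform of $\varkappa(t)$ is supported at the origin for almost all $t$.
Thus $\varkappa(t)$ is a polynomial, and by \eqref{poly} it is constant in $x$.
By \eqref{weak} it is also constant in $t$.
Since $|Q_R|^{1/2}=\sqrt2R^2$, the growth assumption forces $\varkappa=0$.
\end{proof}

\section{Propagation of $L_p$-integrability}\label{Sec:B}

Our estimates are based on $L_2$, whereas \eqref{crit} involves $W^s_p(\R)$. The next lemma connects the two.

\begin{lemma}\label{L:Lp}
If $T=T^+<\infty$, then $f$ is unbounded in $H^{7/4}(\R)$ on $[t_0,T)$.
\end{lemma}
\begin{proof}
Assume the contrary.
We apply \cite[Theorem~1.1]{MM21} with $p=2$ and $s=7/4$ to the initial value $f(t_0)$.
By uniqueness and \eqref{crit}, the resulting solution extends $f$ beyond $T$.
Hence $f$ is bounded on $[t_0,T)$ in every space $H^n(\R)$.
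We write \eqref{P'} as
\[
\p_tf+\Lambda^3f=\kR:=(\bD(f)-\Lambda)[\kappa-\lambda f]+\Lambda[\kappa-f'']-\lambda\Lambda f.
\]
The first term is an integral of $(\kappa-\lambda f)'(x-y)$ against a kernel bounded by
\[
\Big|\frac{\delta_{[x,y]}f\,(yf'(x)-\delta_{[x,y]}f)}{y(y^2+(\delta_{[x,y]}f)^2)}\Big|\leq C|\delta_{[x,y]}f|\min\{|y|^{-1},|y|^{-2}\}.
\]
Define $q\in(2,\infty]$ by $1/q=1/p-1/2$. Then $\|\delta_{[\cdot,y]}f\|_q\leq C\min\{|y|,1\}$.
By the inequalities of Minkowski and H\"older, the first term is bounded in $L_p(\R)$.
Moreover, $|(\kappa-f'')'|\leq C|f'|(|f''|^2+|f'''|)$ is bounded in $L_1(\R)\cap L_2(\R)$, and $\|\Lambda u\|_p\leq C\|u'\|_p$.
Altogether, $\|\kR\|_p\leq C(1+\|f\|_{W^2_p})$.
Duhamel's formula now gives
\[
\|f(t)\|_{W^2_p}\leq C+C\int_{t_0}^t(t-\tau)^{-2/3}\big(1+\|f(\tau)\|_{W^2_p}\big)\,d\tau,\qquad t\in[t_0,T).
\]
By the singular Gronwall inequality, $f$ is bounded in $W^2_p(\R)\hookrightarrow W^s_p(\R)$ on $[t_0,T)$. This contradicts \eqref{crit}.
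\end{proof}

\end{document}
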